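# An asymptotic correlation inequality for sums of independent symmetric vectors in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmetric convex sets are nonnegatively correlated under every centered Gaussian law. This is false for non-Gaussian sums, and the approximate versions supplied by central limit theorems restrict the dimension or the complexity of the sets. We prove the inequality for all sums of independent symmetric random vectors, in every dimension, up to a dilation by $1+\delta$ and an error $\delta$. Here $\delta$ is a fixed power of the size of the summands relative to the sets. Neither the dilation nor the symmetry can be dropped.

## 1. Introduction

We study the joint distribution of several norms of one sum of independent random vectors. Such norms are the usual statistics of simultaneous inference: maxima over groups of coordinates, roots of sums of squares, and suprema of empirical processes. If the sum $S$ is centered Gaussian, then

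$$
P(S\in K_1\cap K_2)\ \ge\ P(S\in K_1)\,P(S\in K_2)\tag{1}
$$

for all origin-symmetric convex sets $K_1,K_2$. This is the Gaussian correlation inequality, proved by Royen [17] more than four decades after the special cases of Khatri [9] and Šidák [18]. It implies that Šidák's multiplicity correction is conservative for any collection of norm statistics, whatever their dependence.

Test statistics are rarely exactly Gaussian, and (1) fails already for two random signs. It is natural to ask whether it survives approximately when no single summand is important. A Gaussian approximation gives a positive answer if the dimension is fixed or grows slowly enough. But (1) does not involve the dimension, whereas Gaussian approximation becomes false when the dimension is large. To our knowledge, the question without a dimension restriction has remained open, even for the uniform distribution on the discrete cube.

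This paper gives an affirmative answer for symmetric summands. Suppose that each summand lies in $\delta^C(K_1\cap K_2)$, where $C$ is an absolute constant. Then (1) holds with error at most $\delta$, once the intersection is dilated by $1+\delta$. There is no condition on the dimension, the covariance or the shape of the sets. We also show that the dilation cannot be of smaller order than the square root of the size of the summands, and that the answer is negative for summands that are merely centered.

### 1.1. Related work

Lewis and Pritchard [12] studied non-Gaussian measures that satisfy (1) exactly, and Koldobsky and Montgomery-Smith [10] proved related inequalities for stable vectors. Symmetric product measures satisfy (1) when both sets are invariant under all coordinate reflections; see Assouline, Chor and Sadovsky [1]. Jin, Ke and Wang [8] apply Royen's theorem to high-dimensional testing.

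For general sums, one can combine (1) with a central limit theorem. Bentkus [2] treats all convex sets, with an error polynomial in the dimension $d$. For rectangles and $n$ bounded standardized summands, Chernozhukov, Chetverikov, Kato and Koike [4] obtain the sharp error $(\log d)^{3/2}/\sqrt n$ under arbitrary covariance. This route therefore ends when $\log d$ is of order $n^{1/3}$.

Our argument builds on Courtade's recent proof of (1) [5]. He drives two continuous martingales by a partly common Brownian noise, conditions on the common part, and bounds the entropy of the result by a matrix inequality. His martingales come from the Föllmer process and stochastic localization [6, 11]. We take this design from him. Our contribution is a version for random signs in which the accumulated error does not grow with their number. It requires an explicit solution of the matrix inequality with control of each column. Couplings that control only a conditional mean go back to Marton [13]; see also [7]. The potential we use is the free energy at fixed magnetization [15].

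## 2. Preliminaries and notation

Let $X_1,\dots,X_n$ be random vectors in $\mathbb R^d$ and let $S=X_1+\dots+X_n$. Let $N_1,N_2$ be seminorms on $\mathbb R^d$, and write

$$
p_k=P\{N_k(S)\le 1\},\qquad k=1,2.
$$

Statements about symmetric convex sets follow by taking $N_k$ to be their gauges. In a testing problem, $N_k(S)$ is a test statistic divided by its critical value. Throughout, $\varepsilon_1,\dots,\varepsilon_n$ are independent fair signs, independent of all other variables, and $e_i$ is the $i$th coordinate vector.

## 3. The correlation inequality

### 3.1. Assumptions

**(A1)** Independence: the vectors $X_1,\dots,X_n$ are independent.

**(A2)** Symmetry: $X_i$ and $-X_i$ have the same distribution for each $i$.

**(A3)** Small summands: $N_k(X_i)\le b$ almost surely, for all $i$ and $k$.

The summands need not be identically distributed, and their coordinates may be arbitrarily dependent. Unbounded summands are treated in Section 4.

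These assumptions do not make $N_k(S)$ close to its Gaussian counterpart. If $X_i=\varepsilon_ie_i$ and $N_1(y)=n^{-1}\sum_i|y_i|$, then $N_1(X_i)=1/n$ and $N_1(S)=1$. For a Gaussian vector with the same covariance, the norm converges to $\sqrt{2/\pi}$.

### 3.2. Examples

*Sign-flip distributions.* Let $X_i=\varepsilon_iu_i/\sqrt n$, where the $u_i\in[-B,B]^d$ are fixed data vectors. Let $N_k(y)=\max_{j\in J_k}|y_j|/t_k$ for groups of coordinates $J_k$ and critical values $t_k\ge1$. Then (A1)–(A3) hold with $b=B/\sqrt n$, for every $d$. The same is true if either maximum is replaced by a root mean square.

*Two-sample statistics.* Let $Y_1,\dots,Y_n,Y_1',\dots,Y_n'$ be independent with a common distribution. For a class $\mathcal C$ of functions bounded by $B$, consider

$$
\sup_{f\in\mathcal C}\Bigl|n^{-1/2}\sum_{i=1}^n\{f(Y_i)-f(Y_i')\}\Bigr|.
$$

The summands are symmetric whatever the distribution of the data. For critical values at least one, (A3) holds with $b=2B/\sqrt n$. Theorem 1 applies to any two finite classes, and by a monotone limit to any two countable classes. No Donsker condition is needed.

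### 3.3. Main result

All proofs are in Section 6.

**Theorem 1.** *There is an absolute constant $C$ with the following property. If $\delta\in(0,1/2]$ and (A1)–(A3) hold with $b\le\delta^C$, then*

$$
P\{N_1(S)\le1+\delta,\ N_2(S)\le1+\delta\}\ \ge\ p_1p_2-\delta. \tag{2}
$$

In the examples, $\delta$ can thus be taken to be a negative power of $n$, uniformly in the dimension and in the classes of functions.

### 3.4. The roles of dilation and symmetry

**Theorem 2.**

*(i) For each even $n\ge16$ there are seminorms on $\mathbb R^n$ such that $X_i=\varepsilon_ie_i$ satisfy (A1)–(A3) with $b=2/n$, and*

$$
P\Bigl\{\max_kN_k(S)\le1+\sqrt b/3\Bigr\}=0,\qquad \lim_{n\to\infty}p_1p_2>0.03 .
$$

*(ii) There are centered summands and seminorms satisfying (A1) and (A3) with $b=4/\sqrt n$ such that*

$$
\lim_{n\to\infty}P\Bigl\{\max_kN_k(S)<6/5\Bigr\}=0,\qquad \lim_{n\to\infty}p_1p_2>0.009 .
$$

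By part (i), the dilation in (2) is necessary and $C$ must be at least 2. By part (ii), (A2) cannot be weakened to $EX_i=0$, although centering suffices whenever a Gaussian approximation holds.

## 4. Consequences for multiple testing

**Corollary 1.** *Assume (A1) and (A2), and let $N_1,\dots,N_q$ be seminorms. For $\delta\in(0,1/2]$ put $\omega=P\{\max_{i,k}N_k(X_i)>\delta^C\}$. Then*

$$
P\Bigl\{\max_{k\le q}N_k(S)\le(1+\delta)^{q-1}\Bigr\}\ \ge\ \prod_{k=1}^qP\{N_k(S)\le1\}-(q-1)\delta-(q+1)\omega .
$$

Consider a sequence of problems with a fixed number of tests, where the $k$th test rejects if $N_k(S)>1$ and has level $\alpha_k$. Suppose that (A1) and (A2) hold under the null hypothesis and that $\max_{i,k}N_k(X_i)\to0$ in probability. After all critical values are multiplied by a suitable factor $1+o(1)$, the probability of any rejection is at most $1-\prod_k(1-\alpha_k)+o(1)$. Thus Šidák's rule for combining, say, a maximum test and a sum-of-squares test needs neither asymptotic independence nor asymptotic normality.

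Corollary 1 also contains (1). Write a Gaussian vector as a sum of $n$ independent identically distributed Gaussian vectors, let $n\to\infty$, and then let $\delta\to0$.

## 5. Discussion

The correlation inequality holds asymptotically for symmetric sums as soon as the summands are negligible. This includes regimes in which the norms of the sum are far from those of the Gaussian vector with the same covariance. Theorems 1 and 2 show that the required accuracy is polynomial in the size of the summands.

We have not determined the best exponent. The constant $C$ given by the proof is large, so the result is not intended for numerical calibration. We also do not treat sums over random permutations, whose terms are dependent.

## 6. Proofs

Section 6.1 fixes notation. Theorem 1 is proved in Section 6.2, Theorem 2 in Section 6.3 and Corollary 1 in Section 6.4.

### 6.1. Additional notation

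For $m\in[-1,1]^n$, let $\mu_m$ be the product law on $\{-1,1\}^n$ with mean $m$, and put $\mu=\mu_0$. We write $\nu(f)$ for an integral and $D(\cdot\|\cdot)$ for relative entropy. The entropy of a sign with mean $u$ relative to a fair sign is $\psi(u)$, so that $\psi'=\operatorname{artanh}$. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$.

In the lemmas, $\delta$ is smaller than a suitable absolute constant $\delta_0$, and

$$
\eta=\delta^{24},\quad \Lambda=\log(1/\eta),\quad \kappa=\eta^L,\quad \beta=\kappa^7,\quad \rho=1-3\kappa .
$$

We write $u\lesssim v$ or $u=O_*(v)$ if $|u|\le\eta^{-C'}v$, with an absolute constant $C'$ that does not depend on $L$. Only finitely many such constants occur. We fix the absolute constant $L$ so large that every quantity shown to be $O_*(\kappa)$ is at most $\eta^2$, and every quantity shown to be $O_*(\beta)$ is at most $\kappa$.

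Call $W:\{-1,1\}^n\to[0,\Lambda]$ *regular* if changing one sign changes $W$ by at most $\beta$. The *free set* of $m\in[-1,1]^n$ is $J=\{j:|m_j|<1\}$. We call $m$ *$r$-small* if $|m_j|\le r$ for all $j\in J$. Define

$$
U_W(m)=\min\{D(\nu\|\mu_m)+\nu(W):\ \nu\text{ has mean }m\}.
$$

This is increasing in $W$. The Gibbs variational principle and the choice $\nu=\mu_m$ give

$$
0\le-\log\mu_m(e^{-W})\le U_W(m)\le\max W. \tag{3}
$$

If $W$ is even, the law proportional to $e^{-W}\mu$ is centered, so $U_W(0)=-\log\mu(e^{-W})$.

We use standard facts about finite exponential families [19, Chapter 3]. The minimizer $\nu$ lives on the face $\{x_j=m_j,\ j\notin J\}$, where its weights are proportional to $\exp\{-W(x)+\sum_{j\in J}y_jx_j\}$. The field $y$ is unique and depends smoothly on the free coordinates of $m$. Let $\Sigma$ be the covariance matrix of $(x_j)_{j\in J}$ under $\nu$, and let $\Delta=\operatorname{diag}(1-m_j^2)$ be its diagonal. Derivatives in the free coordinates satisfy

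$$
\nabla U_W=y-\operatorname{artanh}m,\qquad \nabla^2U_W=\Sigma^{-1}-\Delta^{-1}. \tag{4}
$$

Finally, we associate with $(W,m)$ the matrices

$$
R=\Sigma-\Delta,\qquad \Gamma=I+R,\qquad H=\Gamma^{-1}-I .
$$

Note that $R$ has zero diagonal.

### 6.2. Proof of Theorem 1

Suppose first that $\delta\le\delta_0$ and $b\le\delta^2\beta=\delta^{168L+2}$. We may assume $p_1,p_2\ge\delta$. By (A1) and (A2), $S$ has the law of $S'=\sum_i\varepsilon_iX_i$. Let $P_\varepsilon$ and $E_\varepsilon$ denote probability and expectation given $X_1,\dots,X_n$.

Lemma 1, applied to $F_k(y)=N_k(\sum_iy_iX_i)/(1+\delta)$, gives

$$
P_\varepsilon\Bigl\{\max_kN_k(S')\le1+5\delta\Bigr\}\ \ge\ \prod_{k=1}^2P_\varepsilon\{N_k(S')\le1+\delta\}-\delta .
$$

By Lemma 2, the expectation of the right side is at least $p_1p_2-2\delta$. For general $\delta\le1/2$, apply this with $\delta^r$ in place of $\delta$, where $r\ge4$ and $2^{-r}\le\delta_0$. This proves Theorem 1 with $C=r(168L+2)$.

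**Lemma 1.** *Let $F_1,F_2$ be seminorms on $\mathbb R^n$ with $F_k(e_i)\le\delta^2\beta$ for all $i$ and $k$. Then*

$$
\mu(F_1\le1+3\delta,\ F_2\le1+3\delta)\ \ge\ \mu(F_1\le1)\,\mu(F_2\le1)-\delta .
$$

*Proof.* In this proof let $p_k=\mu(F_k\le1)$. We may assume $p_k\ge\delta$, so that $\ell:=-\log(p_1p_2)\le2\log(1/\delta)$. Let $\mathcal D$ be the set on the left side. We construct a random $x\in\{-1,1\}^n$ with

$$
D(\operatorname{Law}(x)\|\mu)\le\ell+2\eta,\qquad P(x\notin\mathcal D)\le\delta^2. \tag{5}
$$

This suffices. With $h$ the binary entropy function, the data processing inequality gives

$$
(1-\delta^2)\log\{1/\mu(\mathcal D)\}\le\ell+2\eta+h(\delta^2),
$$

and hence $\mu(\mathcal D)\ge e^{-\ell-\delta}\ge p_1p_2-\delta$.

Put $V_k=\Lambda\min\{1,(F_k-1)_+/\delta\}$. These functions are even, and they are regular because $2\delta\Lambda\le1$. Moreover $U_{V_k}(0)\le-\log p_k$.

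*Step 1: the process.* Fix a small $\tau<1/(2n)$. The symbols $o(1)$ and $O(\tau^{3/2})$ refer to $\tau\to0$ with everything else, including $n$, fixed. We define a process in discrete time, consisting of a set $J$ and three vectors $m^1,m^2,z\in\mathbb R^n$. Initially $J=\{1,\dots,n\}$ and the vectors are zero.

Let $M=2+2\delta^{-1}\sqrt{2\Lambda}$. Let $T$ be the first time at which $J=\emptyset$ or, for some $k$,

$$
\max_{j\in J}|m^k_j|>\kappa\quad\text{or}\quad F_k(m^k)>M .
$$

Before $T$, each $m^k$ will be $\kappa$-small with free set $J$. Let $R_k,\Gamma_k$ be the matrices associated with $(V_k,m^k)$, and put $s=\|R_1\|_F^2+\|R_2\|_F^2$. Lemmas 4 and 5 provide a symmetric matrix $A$ with $0\prec A\preceq I$ and

$$
A^2\preceq\Gamma_k^2,\qquad\|I-A\|_F^2\le s,\qquad\max_i|(I-A)e_i|\lesssim\beta. \tag{6}
$$

For the last bound, note that $\Gamma_k^{-2}-I=-\Gamma_k^{-2}(I+\Gamma_k)R_k$. From time $T$ on, set $A=I$.

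In the step from $t$ to $t+1$, at most one index is selected. Each $i\in J$ is selected with probability $\tau$, and otherwise the step is idle. Let $\mathcal G_t$ be generated by the outcomes of the selections and the signs $x_i$ drawn up to time $t$. All draws use fresh randomness.

(a) In an idle step with $t<T$, add

$$
\{\tau/(1-\tau|J|)\}^{1/2}(\Gamma_k^2-A^2)^{1/2}g
$$

to the $J$-coordinates of $m^k$, where $g$ is a vector of fair signs. An idle step with $t\ge T$ changes nothing.

(b) If $i$ is selected, draw a sign $x_i$ with mean $z_i/\rho$, and put $\xi=\rho x_i-z_i$. Then make the following updates.

- For $j\in J\setminus\{i\}$, add $\xi A_{ji}$ to $m^1_j$ and $m_j^2$, and add $\xi E(A_{ji}\mid\mathcal G_t)$ to $z_j$.
- If $t<T$, replace $m_i^k$ by a random sign with mean $m_i^k+\xi$. If $t\ge T$, replace it by $m_i^k+\xi$.
- Replace $z_i$ by $z_i+\xi=\rho x_i$, and remove $i$ from $J$.

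We check by induction that

$$
E(m^k_t\mid\mathcal G_t)=z_t,\qquad |m^k_j|,\ |z_j|\le2\kappa\quad(j\in J). \tag{7}
$$

The bounds imply $|\xi|\le1-\kappa$, so all the prescribed means of signs lie in $[-1,1]$. Given $\mathcal G_t$, the next selection and the sign $x_i$ are independent of the rest of the past. The noise $g$ and the rounding of $m_i^k+\xi$ are conditionally centered. This gives the identity at time $t+1$.

A coordinate that stays in $J$ moves by at most $\kappa$ in a step before $T$, by (6) and for small $\tau$. It does not move in later steps. This gives the bound on $m_j^k$, and the identity then gives the bound on $z_j$.

The expected number of steps until $J=\emptyset$ is at most $n/\tau$. The final values satisfy

$$
E(m^k_\infty\mid\mathcal G_\infty)=\rho x,\qquad k=1,2. \tag{8}
$$

*Step 2: the potential.* Let $W$ be any regular function, and let $R_W,\Gamma_W,H_W$ be associated with $(W,m^k)$. Consider a step before $T$. In case (b), $\xi$ has mean zero and variance $\rho^2-z_i^2=1+O_*(\kappa)$. We can therefore apply Lemma 6 with $v=(A-I)e_i$.

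Summing over $i$, the selections contribute

$$
\tfrac\tau2\operatorname{tr}(H_WA^2)+\tau\,O_*(\kappa)(s+\|R_W\|_F^2)
$$

to the conditional expected increment of $U_W(m^k)$. By Taylor's formula, the idle step contributes

$$
\tfrac\tau2\operatorname{tr}\{\nabla^2U_W\,(\Gamma_k^2-A^2)\}+O(\tau^{3/2}).
$$

Lemma 5 and (6) give $\|\nabla^2U_W-H_W\|_F\lesssim\kappa\|R_W\|_F$ and $\|\Gamma_k^2-A^2\|_F\lesssim\sqrt s$. So the expected increment equals $\frac\tau2\operatorname{tr}(H_W\Gamma_k^2)$, up to an error of at most $\tau\eta^2(s+\|R_W\|_F^2)+O(\tau^{3/2})$.

Both $\Gamma_k$ and $\Gamma_W$ have unit diagonal. Hence

$$
\operatorname{tr}(H_W\Gamma_k^2)=\operatorname{tr}\{(R_k-R_W)\Gamma_W^{-1}(R_k-R_W)\}-\|R_k\|_F^2 .
$$

The first term on the right vanishes for $W=V_k$. In general it is at least $\frac\eta2\|R_k-R_W\|_F^2$, by Lemma 5. Also $\|R_W\|_F^2\le2s+2\|R_k-R_W\|_F^2$. It follows that the expected increment is

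$$
\begin{aligned}
&\ge-\tfrac\tau2\|R_k\|_F^2-3\tau\eta^2s-O(\tau^{3/2})&&\text{for every regular }W,\\
&\le-\tfrac\tau2\|R_k\|_F^2+3\tau\eta^2s+O(\tau^{3/2})&&\text{for }W=V_k .
\end{aligned}
$$

Put $c_k=\frac\tau2E\sum_{t<T}\|R_k\|_F^2$ and $c=c_1+c_2$. Sum the upper bound over $t<T$ and over $k$. Since $U_{V_k}\ge0$ and $ET\le n/\tau$, we get $c\le\ell+12\eta^2c+o(1)$. For small $\tau$, therefore, $c\le\ell+\eta$ and

$$
EU_{V_k}(m_T^k)\le U_{V_k}(0)-c_k+\eta,\qquad EU_W(m^k_T)\ge U_W(0)-c_k-\eta. \tag{9}
$$

*Step 3: the entropy of $x$.* Let $z_j^*$ be the value of $z_j$ just before $j$ is selected. Until then, $z_j$ is a bounded martingale starting at zero. Orthogonality of its increments, Jensen's inequality and (6) give

$$
E\sum_j(z_j^*)^2\le\tau E\sum_{t<T}\|I-A\|_F^2\le2c .
$$

Compare the joint law of the selections and $x$ with the law under which the $x_i$ are fair signs. The chain rule gives

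$$
D(\operatorname{Law}(x)\|\mu)\le E\sum_j\psi(z_j^*/\rho)\le\{1+O_*(\kappa)\}\,c\le\ell+2\eta .
$$

This is the first half of (5).

*Step 4: unsuccessful stopping.* Let $\mathcal E$ be the complement of the event that $J=\emptyset$ at time $T$ and $F_k(m_T^k)\le1+\delta$ for both $k$. We show that

$$
P(\mathcal E)\le3\delta^{11}. \tag{10}
$$

First consider $\Psi=\sum_{j\in J}(m_j^k)^6$. In a step before $T$, the $j$th term is removed with probability $\tau$. Otherwise $m^k_j$ receives a centered increment. The second moment of that increment, counted as zero on removal, is at most $\tau w_j$, where

$$
w_j=\sum_{i\ne j}A_{ji}^2+(\Gamma_k^2-A^2)_{jj}=|R_ke_j|^2+1-A_{jj}^2 .
$$

We have $w_j\le|R_ke_j|+2|(I-A)e_j|$, so $w_j\lesssim\beta$ and $\sum_jw_j^2\lesssim s$.

For centered $Z$ and real $u$,

$$
E(u+Z)^6\le u^6+57(u^4EZ^2+EZ^6).
$$

Also $-u^6+57u^4w\le(57w)^3$ for $w\ge0$. The expected increment of $\Psi$ is thus at most

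$$
\tau\sum_j(57w_j)^3+57\tau\sum_{i\ne j}A_{ji}^6+O(\tau^{3/2})=\tau\,O_*(\beta)\,s+O(\tau^{3/2}).
$$

Summing gives $E\Psi_T\lesssim\beta$ for small $\tau$. By Markov's inequality, the probability that $\max_{j\in J}|m_j^k|>\kappa$ at time $T$ for some $k$ is $O_*(\beta/\kappa^6)=O_*(\kappa)$. It is therefore at most $\eta^2$.

Next apply (9) with $W=\min(V_k,\Lambda/2)$, which is even and regular. Since $e^{-W}\le e^{-V_k}+\sqrt\eta$,

$$
E(U_{V_k}-U_W)(m_T^k)\le\log\frac{\mu(e^{-W})}{\mu(e^{-V_k})}+2\eta\le\delta^{11}+2\eta .
$$

The variable on the left is nonnegative. Consider the event

$$
\mathcal B_k=\{\mu_{m_T^k}(F_k<1+\delta)\le\eta\}.
$$

On $\mathcal B_k$, the variable is at least $\Lambda/2-\log2\ge1$, by (3). Hence $P(\mathcal B_k)\le\delta^{11}+2\eta$.

If $J=\emptyset$ at time $T$ and $F_k(m_T^k)>1+\delta$, then $\mathcal B_k$ occurs. It also occurs if $F_k(m_T^k)>M$. To see this, choose $a\in\mathbb R^n$ with $|a\cdot y|\le F_k(y)$ for all $y$ and $a\cdot m_T^k=F_k(m_T^k)$. Lemma 3 gives $|a|\le2/\delta$, and Hoeffding's inequality gives

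$$
\mu_{m^k_T}\{y:a\cdot y\le2\}\le\exp\{-(M-2)^2\delta^2/8\}=\eta .
$$

These cases exhaust $\mathcal E$, and (10) follows.

*Step 5: the location of $x$.* The step ending at $T$ has Euclidean length at most 3. So $F_k(m_T^k)\le M+6/\delta$, by Lemma 3.

The $i$th coordinate of $m_\infty^k-m_T^k$ is the variable $\xi$ drawn when $i$ is selected, or zero if this happens before $T$. It lies in $[-1,1]$ and is centered given the past and the selection. Round each coordinate to a random sign with that mean, using fresh randomness. The resulting vector has law $\mu$, so Jensen's inequality gives $EF_k(m_\infty^k-m_T^k)^2\le\mu(F_k^2)$. By Lemma 3,

$$
\{EF_k(m_\infty^k)^2\}^{1/2}\le M+6/\delta+7\delta^{-3/2}\le\delta^{-2}.
$$

Outside $\mathcal E$ we have $F_k(m_\infty^k)\le1+\delta$. By (8), convexity, the Cauchy–Schwarz inequality and (10),

$$
E\{F_k(\rho x)-1-\delta\}_+\le E\{F_k(m^k_\infty)-1-\delta\}_+\le\sqrt3\,\delta^{7/2}.
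$$

Hence $P\{F_k(\rho x)>1+2\delta\}\le\sqrt3\,\delta^{5/2}\le\delta^2/2$. As $(1+2\delta)/\rho\le1+3\delta$, this is the second half of (5). ∎

**Lemma 2.** *Assume (A1)–(A3) with $b\le\delta^2\beta$, and let $p_1,p_2\ge\delta$. Then*

$$
E\prod_{k=1}^2P_\varepsilon\{N_k(S')\le1+\delta\}\ge p_1p_2-\delta .
$$

*Proof.* We use the self-bounding argument for conditional Rademacher averages [3, Chapter 3]. Fix $k$, and put $w=EN_k(S)$ and $G_t=E_\varepsilon\{N_k(S')-t\}_+$. Let $G_t^{(i)}$ be the same quantity with $X_i$ replaced by zero. Jensen's inequality and (A3) give $0\le G_t-G_t^{(i)}\le b$.

If $a$ is a subgradient of $(N_k-t)_+$ at $S'$, then deleting the $i$th summand lowers this function by at most $\varepsilon_i\,a\cdot X_i$. These bounds sum to $a\cdot S'\le N_k(S')$. So $\sum_i(G_t-G_t^{(i)})\le G_0$, and the Efron–Stein inequality yields $\operatorname{Var}G_t\le bw$.

With probability at least $\delta/2$, we have $P_\varepsilon\{N_k(S')\le1\}\ge\delta/2$. On this event $G_0\le20\delta^{-3/2}$, by Lemma 3. Chebyshev's inequality gives $(w-20\delta^{-3/2})_+^2\le2bw/\delta\le w$, and hence $w\le40\delta^{-3/2}$.

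Now let $Q_k=1-(G_1-G_{1+\delta})/\delta$. Then

$$
P_\varepsilon\{N_k(S')\le1\}\le Q_k\le P_\varepsilon\{N_k(S')\le1+\delta\},
$$

and $\operatorname{Var}Q_k\le4bw/\delta^2\le\delta$. Therefore $EQ_1Q_2\ge p_1p_2-\delta$. ∎

**Lemma 3.** *Let $F$ be a seminorm on $\mathbb R^n$ with $F(e_i)\le1/2$ for all $i$ and $\mu(F\le1)\ge p>0$. Then $F(y)\le2|y|/p$ for all $y$, and $\mu(F^2)^{1/2}\le7p^{-3/2}$.*

*Proof.* Let $a\ne0$ satisfy $|a\cdot y|\le F(y)$ for all $y$. Then $|a_i|\le1/2$, and the Berry–Esseen theorem, with constant one, gives

$$
p\le P(|a\cdot\varepsilon|\le1)\le(\sqrt{2/\pi}+1)/|a| .
$$

So $|a|\le2/p$. This is the first claim, since $F$ is the maximum of such functionals.

If $a$ attains this maximum at $\varepsilon$, then changing the $i$th sign lowers $F$ by at most $2|a_i|$. The Efron–Stein inequality gives $\operatorname{Var}_\mu F\le8/p^2$. Chebyshev's inequality then gives $\mu(F)\le1+\sqrt8\,p^{-3/2}$, and the second claim follows. ∎

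The existence of a matrix with the first two properties below is due to Courtade [5, Lemma 13], who obtains it from a convex program. An explicit formula gives the third.

**Lemma 4.** *Let $\Gamma_1,\Gamma_2$ be positive definite. Put $B_k=\Gamma_k^{-2}-I$ and*

$$
A=\{I+(B_1^2+B_2^2)^{1/2}\}^{-1/2}.
$$

*Then*

$$
A^2\preceq\Gamma_k^2,\qquad\|I-A\|_F^2\le\sum_k\|I-\Gamma_k\|_F^2,\qquad|(I-A)e_i|^2\le\tfrac14\sum_k|B_ke_i|^2 .
$$

*Proof.* The square root is operator monotone, so $(B_1^2+B_2^2)^{1/2}\succeq|B_k|\succeq B_k$. Thus $A^{-2}\succeq\Gamma_k^{-2}$, which gives the first claim.

Let $\varphi(u)=(1-a)^2$, where $a=(1+\sqrt u)^{-1/2}$. Then $(I-A)^2=\varphi(B_1^2+B_2^2)$. We compute $\varphi'(u)=a^5/\{2(1+a)\}$, which decreases in $u$ from the value $1/4$. So $\varphi$ is concave and $\varphi(u)\le u/4$. The latter bound gives the third claim.

Rotfel'd's inequality [16] states that $\operatorname{tr}\varphi(X+Y)\le\operatorname{tr}\varphi(X)+\operatorname{tr}\varphi(Y)$ for $X,Y\succeq0$ and nonnegative concave $\varphi$ with $\varphi(0)=0$. It remains to check that $\varphi\{(\lambda^{-2}-1)^2\}\le(1-\lambda)^2$ for $\lambda>0$. For $\lambda\le1$ this is an equality. For $\lambda>1$ it follows from $\varphi(u)\le u/4$ and $1-\lambda^{-2}\le2(\lambda-1)$. ∎

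**Lemma 5.** *Let $W$ be regular and let $m$ be $2\kappa$-small. Then*

$$
\tfrac\eta2I\preceq\Sigma\preceq\Gamma\preceq\tfrac2\eta I,\qquad\max_i|Re_i|\lesssim\beta,\qquad\|\nabla^2U_W-H\|_F\lesssim\kappa\|R\|_F .
$$

*If $m'$ is also $2\kappa$-small, with the same free set and the same remaining coordinates, then*

$$
\|\nabla^2U_W(m)-\nabla^2U_W(m')\|\lesssim|m-m'| .
$$

*Proof.* Under $\nu$, the mean of $x_j$ given the other coordinates lies between $\tanh(y_j-\beta/2)$ and $\tanh(y_j+\beta/2)$. Hence $\theta_j=\tanh y_j$ satisfies $|\theta_j|\le3\kappa$.

Let $\pi$ be the product law on the face with means $\theta_j$. The density of $\nu$ with respect to $\pi$ lies in $[\eta,1/\eta]$. So variances under $\nu$ and $\pi$ differ by a factor in this interval. This and $\Gamma=\Sigma+\operatorname{diag}(m_j^2)$ give the first claim.

For a unit vector $u$ with $u_i=0$, the number $u\cdot Re_i$ is the covariance of $u\cdot x$ with the conditional mean of $x_i$. That mean ranges over an interval of length at most $\beta$. Thus $|Re_i|\le\beta\eta^{-1/2}$.

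For the third claim, compare $\nabla^2U_W=-\Sigma^{-1}R\Delta^{-1}$ with $H=-\Gamma^{-1}R$. Both $\|\Sigma^{-1}-\Gamma^{-1}\|$ and $\|\Delta^{-1}-I\|$ are $O_*(\kappa)$.

Finally, for every unit vector $u$, Hoeffding's inequality gives

$$
\nu(|u\cdot(x-m)|^3)\le8\eta^{-1}\pi(|u\cdot(x-\theta)|^3)\lesssim1 .
$$

The derivative of $\Sigma$ with respect to $m$ in direction $v$ is the third central moment tensor of $\nu$ applied to $\Sigma^{-1}v$. By Hölder's inequality, its operator norm is $O_*(|v|)$. Integrating along the segment from $m$ to $m'$ and using (4) gives the last claim. ∎

**Lemma 6.** *Let $W$ be regular, let $m$ be $\kappa$-small with free set $J$, and let $i\in J$. Let $v\in\mathbb R^J$ satisfy $|v|\lesssim\beta$. Let $\xi$ be centered, with $|\xi|\le1$ and $E\xi^2=1+O_*(\kappa)$, and let $a$ be a random sign with $E(a\mid\xi)=m_i+\xi$. Define $m'$ from $m$ by setting $m_i'=a$ and $m_j'=m_j+\xi v_j$ for $j\in J\setminus\{i\}$. Then*

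$$
EU_W(m')-U_W(m)=\tfrac12(e_i+v)^\top H(e_i+v)+O_*(\kappa)\,(|v|^2+|Re_i|^2).
$$

*Proof.* Put $r=Re_i$, $u=v-v_ie_i$ and $\zeta=a-m_i$. The moments $E\xi^2$, $E\xi\zeta$ and $E\zeta^2$ all equal $1+O_*(\kappa)$. We write $\approx$ for equality up to the error in the statement.

The sign $a$ has the law of $x_i$ under $\nu$. Conditioning $\nu$ on $x_i=a$ gives a law $\nu^a$ with the same fields $y_j$ for $j\ne i$. Because $x_i$ takes two values, its mean is exactly

$$
m^a=m+\zeta(e_i+r/\Delta_{ii}).
$$

So $\nu^a$ is the minimizer that defines $U_W(m^a)$. Both $m^a$ and $m'$ are $2\kappa$-small. We expand $U_W(m')$ around $m^a$, with displacement $\gamma=m'-m^a=\xi u-\zeta r/\Delta_{ii}$.

*Constant term.* By the chain rule for relative entropy,

$$
U_W(m)-EU_W(m^a)=E\sum_{j\in J\setminus\{i\}}\{\psi(m^a_j)-\psi(m_j)-\psi'(m_j)(m_j^a-m_j)\}\approx\tfrac12|r|^2 .
$$

*Linear term.* The fields are unchanged, so (4) gives

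$$
\partial_jU_W(m^a)=\partial_jU_W(m)-\zeta r_j\{1+O_*(\kappa)\}.
$$

As $E\gamma=0$, it follows that $E\{\nabla U_W(m^a)\cdot\gamma\}\approx-r\cdot(u-r)$.

*Quadratic term.* Let the subscript $-i$ denote deletion of row and column $i$. The law of the remaining coordinates under $\nu^a$ has density in $[1-2\beta,1+2\beta]$ with respect to their law under $\nu$. Its covariance is therefore within $O_*(\kappa)$ of $\Gamma_{-i}$ in operator norm.

Since $|r|\lesssim\beta$, the matrices $(\Gamma_{-i})^{-1}$ and $(\Gamma^{-1})_{-i}$ differ by $O_*(\beta)$. So $\|\nabla^2U_W(m^a)-H_{-i}\|\lesssim\kappa$. By Lemma 5 and $|\gamma|\lesssim\beta$, the same bound holds on the whole segment from $m^a$ to $m'$. The expected second-order remainder is thus

$$
\approx\tfrac12E\gamma^\top H\gamma\approx\tfrac12(u-r)^\top H(u-r).
$$

Adding the three terms gives

$$
\begin{aligned}
EU_W(m')-U_W(m)&\approx-\tfrac12|r|^2-r\cdot(u-r)+\tfrac12(u-r)^\top H(u-r)\\
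&=\tfrac12(e_i+u)^\top H(e_i+u).
\end{aligned}
$$

The equality uses $e_i+u=\Gamma e_i+(u-r)$, $H\Gamma e_i=-r$ and $r_i=0$.

Finally, $He_i=-\Gamma^{-1}r$, $H_{ii}=r^\top\Gamma^{-1}r$ and $|v_i|\lesssim\beta$. Replacing $u$ by $v$ therefore changes the last expression by $O_*(\beta)(|v|^2+|r|^2)$. ∎

### 6.3. Proof of Theorem 2

(i) Let $\mathcal A$ be the set of sign vectors with coordinate sum zero, and put

$$
N_1(y)=\frac{\max_{a\in\mathcal A}|a\cdot y|}{n-2\sqrt n},\qquad N_2(y)=\frac{\sum_i|y_i|+|\sum_iy_i|}{n+\sqrt n}.
$$

Then $N_k(e_i)\le2/n$. With $Z=|\sum_i\varepsilon_i|$, the two numerators at $S$ equal $n-Z$ and $n+Z$. So $p_1=P(Z\ge2\sqrt n)$ and $p_2=P(Z\le\sqrt n)$. By the central limit theorem, $p_1p_2\to0.031\ldots$.

If both seminorms of $S$ are at most $1+t$, adding the numerators gives $2n\le(1+t)(2n-\sqrt n)$. This forces $t>1/(2\sqrt n)>\sqrt b/3$.

(ii) Let $Y_{ij}$, for $i\le n$ and $j\le d$, be independent Bernoulli variables with mean $1/4$. Let $X_i\in\mathbb R^{1+d}$ have zeroth coordinate $\varepsilon_i/\sqrt n$ and $j$th coordinate $(Y_{ij}-1/4)/n$. Put

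$$
N_1(y)=\tfrac85\max_{1\le j\le d}|y_0+y_j|,\qquad N_2(y)=\tfrac85\max_{1\le j\le d}|y_0-y_j| .
$$

Then $N_k(X_i)\le4/\sqrt n$. Choose $d$ so large that, with probability at least $1-1/n$, the array $(Y_{ij})$ has a column of ones and a column of zeros. On this event,

$$
N_1(S)=\tfrac85\bigl(\tfrac12+|S_0+\tfrac14|\bigr),\qquad N_2(S)=\tfrac85\bigl(\tfrac12+|S_0-\tfrac14|\bigr),
$$

so $\max_kN_k(S)\ge6/5$. On the other hand, each $p_k$ converges to the standard normal probability of $[1/8,3/8]$, which exceeds $0.096$. ∎

### 6.4. Proof of Corollary 1

Replace $X_i$ by $X_i1\{\max_kN_k(X_i)\le\delta^C\}$. This preserves (A1) and (A2), and changes each of the $q+1$ probabilities by at most $\omega$. For the truncated summands, use induction on $q$, applying Theorem 1 to the seminorms $(1+\delta)^{-(q-2)}\max_{k<q}N_k$ and $N_q$. ∎
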